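\documentclass[11pt,envcountsame]{llncs}

\usepackage{amsmath,amssymb,array}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\wt}{\mathsf{wt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\capac}{\mathsf{cap}}
\newcommand{\vote}{\mathsf{vote}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\mar}{\mathsf{margin}}
\newcommand{\nxt}{\mathsf{next}}

\begin{document}
\title{Maximum Matchings and Popularity in the Many-to-Many Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study matchings in a bipartite graph with vertex capacities, strict preferences, and edge costs. A maximum matching is a {\em popular maximum matching} if it loses no election to another maximum matching. Kavitha and Makino showed how to find a min-cost one in polynomial time when the graph has a perfect matching, and they left the general case open. We settle it. Suppose maximum matchings leave $\delta_A$ and $\delta_B$ seats vacant on the two sides, and let $\kappa=\max(\delta_A-1,0)+\max(\delta_B-1,0)$. We find in polynomial time a maximum matching that costs no more than any popular maximum matching and loses to no maximum matching by more than $\kappa$ votes. This solves the problem exactly when each side has at most one vacancy. For every pair $(\delta_A,\delta_B)$ with $\kappa\ge1$, improving $\kappa$ to $\kappa-1$ is NP-hard. Moreover, the exact problem is NP-hard to approximate within any factor in hospitals/residents instances with two vacancies and a single hospital of capacity~2. If the voting rule is changed so that every vacant seat can vote separately, then we solve the problem exactly in all instances.
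\end{abstract}

\section{Introduction}
\label{sec:intro}
Our input is a bipartite graph $G=(A\cup B,E)$, whose two sides are called {\em agents} and {\em jobs}. Each vertex $v$ orders its neighbors strictly and has an integer capacity $\capac(v)\ge1$, which we think of as its number of {\em seats}. This is the {\em many-to-many} setting. When all agents have capacity~1, it is the {\em hospitals/residents} setting, with residents as agents and hospitals as jobs. When all capacities are~1, it is the {\em one-to-one} setting.

\begin{definition}
For $M\subseteq E$, let $M(v)$ be the set of partners of $v$ in $M$ and let $d_M(v)=|M(v)|$. The set $M$ is a matching if $d_M(v)\le\capac(v)$ for all $v$. A vertex is full in $M$ if equality holds and deficient otherwise. A matching is perfect if all vertices are full.
\end{definition}

When residents are assigned to hospitals or reviewers to proposals, the first aim is often to make as many assignments as possible. Supply and demand seldom agree exactly, so some seats stay vacant. If $\nu$ is the size of a maximum matching, then every maximum matching has
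\[ \delta_A=\sum_{a\in A}\capac(a)-\nu \qquad\text{and}\qquad \delta_B=\sum_{b\in B}\capac(b)-\nu \]
{\em vacancies} on the two sides. A stable matching~\cite{GS62} need not have size $\nu$. Popularity gives a way of choosing among the maximum matchings according to the preferences.

\paragraph{\bf Popularity.}
We use the voting rule of Brandl and Kavitha~\cite{BK19}, as do Kavitha and Makino~\cite{KM-perfect}. Let $\vote_v(u,u')$ be $1$ if $v$ prefers $u$ to $u'$, $-1$ if $v$ prefers $u'$ to $u$, and $0$ if $u=u'$. To compare matchings $M$ and $N$, vertex $v$ takes the sets $S=M(v)\setminus N(v)$ and $T=N(v)\setminus M(v)$. It pads the smaller one with dummies, ranked below all its neighbors, until the sizes agree. Then
\[ \vote_v(M,N)=\min_{\psi}\sum_{u\in S}\vote_v(u,\psi(u)) \qquad\text{and}\qquad \Delta(M,N)=\sum_{v\in A\cup B}\vote_v(M,N), \]
where $\psi$ ranges over the bijections from $S$ to $T$.

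\begin{definition}
The margin of a maximum matching $M$ is $\mar(M)=\max_N(-\Delta(M,N))$, where $N$ ranges over maximum matchings. We call $M$ a popular maximum matching if $\mar(M)=0$. If $M$ is also perfect, it is a popular perfect matching.
\end{definition}

Thus $\mar(M)\ge0$ is the number of votes by which $M$ loses its worst election; it is the unpopularity margin of~\cite{McC08}, restricted to maximum matchings. Popular maximum matchings always exist~\cite{Kav14,NNRS22,CKTY24}.

\paragraph{\bf Our problem.}
We are also given $\cost:E\to\mathbb{Q}$, and the cost of a matching is the total cost of its edges. Let $\opt(G)$ be the least cost of a popular maximum matching. Kavitha~\cite{Kav24} gave a polynomial-time algorithm that finds a popular maximum matching of this cost in the one-to-one setting. With capacities, the following is known.

\begin{theorem}[Kavitha and Makino~\cite{KM-perfect}]
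\label{thm:KM}
In a many-to-many instance that has a perfect matching, a min-cost popular perfect matching can be found in polynomial time.
\end{theorem}

This is the case $\delta_A=\delta_B=0$. The paper~\cite{KM-perfect} ends by asking for a polynomial-time algorithm for the min-cost popular {\em maximum} matching problem, both in the hospitals/residents setting and in the many-to-many setting.

\paragraph{\bf Our results.}
Our first result extends Theorem~\ref{thm:KM} to all instances. Let
\[ \kappa=\max(\delta_A-1,0)+\max(\delta_B-1,0). \]
We will see that each vertex has the same degree in all popular maximum matchings. Call a side of $G$ {\em tame} if, in these matchings, either at most one of its vertices is deficient or all its deficient vertices have degree~0.

\begin{theorem}
\label{thm:algo}
In every many-to-many instance $G$, we can find in polynomial time a maximum matching $M$ with $\cost(M)\le\opt(G)$ and $\mar(M)\le\kappa$. If both sides are tame, and in particular if $\delta_A,\delta_B\le1$, then $M$ is a min-cost popular maximum matching.
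\end{theorem}

Both sides are tame in every one-to-one instance, so the exact case covers the settings of both~\cite{Kav24} and~\cite{KM-perfect}. It also covers hospitals/residents instances with one deficient hospital and any number of vacancies. The smallest way to fail tameness is to have one hospital with one of its two seats filled, and one empty hospital with a single seat. This case is already hard. So both questions from~\cite{KM-perfect} have a negative answer unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}
\label{thm:hard}
It is NP-hard to decide if a given edge of a hospitals/residents instance lies in some popular maximum matching, even if $(\delta_A,\delta_B)=(0,2)$, one hospital has capacity~2, and all other capacities are~1. In such instances, it is NP-hard to decide if $\opt(G)=0$ when one edge has cost~1 and all other edges have cost~0. Hence the min-cost popular maximum matching problem is NP-hard to approximate within any factor.
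\end{theorem}

Furthermore, the bound $\kappa$ is optimal for every number of vacancies.

\begin{theorem}
\label{thm:tight}
Fix any values of $\delta_A$ and $\delta_B$ such that $\kappa\ge1$, and any $\rho\ge1$. On instances with these values and with costs in $\{0,1\}$, it is NP-hard to find a maximum matching $M$ with $\cost(M)\le\rho\cdot\opt(G)$ and $\mar(M)\le\kappa-1$.
\end{theorem}

We also show that the convex hull of popular maximum matchings can require extended formulations of size $2^{\Omega(m/\log m)}$, where $m=|E|$ (Corollary~\ref{cor:xc}). In the one-to-one setting it has a compact one~\cite{Kav24}.

\paragraph{\bf Vacant seats as voters.}
The hardness comes from one feature of the voting rule. Consider residents $r,s$ and hospitals $g,h$, where $\capac(g)=1$ and $\capac(h)=2$. Both residents prefer $g$ to $h$, and both hospitals prefer $s$ to $r$. The matching $M=\{(s,h),(r,g)\}$ defeats $\{(s,h),(r,h)\}$ and ties with $N=\{(s,g),(r,h)\}$, so it is a popular maximum matching. The tie depends on $h$ comparing $s$ with $r$. If $r$ could be regarded as taking the vacant seat of $h$, then one seat of $h$ would vote for $M$ and the other for $N$, and $M$ would lose.

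Define $\Delta^\circ(M,N)$ in the same way as $\Delta(M,N)$, except that $v$ pads {\em both} $S$ and $T$ to size $\capac(v)-|M(v)\cap N(v)|$. Comparing two dummies contributes~0. Call a maximum matching $M$ {\em seat-popular} if $\Delta^\circ(M,N)\ge0$ for all maximum matchings $N$. The two rules agree on perfect matchings and in the one-to-one setting. Under the new rule, the hypothesis of Theorem~\ref{thm:KM} can be dropped with no loss.

\begin{theorem}
\label{thm:seat}
Every many-to-many instance has a seat-popular maximum matching, and a min-cost one can be found in polynomial time.
\end{theorem}

\subsection{Background and Related Results}
\label{sec:background}
Popular matchings go back to G\"ardenfors~\cite{Gar75}. Kavitha~\cite{Kav14} found a popular maximum matching in the one-to-one setting by running the Gale--Shapley algorithm with several levels. This was extended to many-to-many instances with lower quotas by Nasre, Nimbhorkar, Ranjan, and Sarkar~\cite{NNRS22}, and to maximum-weight matchings under matroid constraints by Cs\'aji, Kir\'aly, Takazawa, and Yokoi~\cite{CKTY24}. These algorithms do not optimize a cost over the popular solutions.

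If {\em all} matchings take part in the elections, then the min-cost problem is NP-hard in the one-to-one setting~\cite{FKPZ19}, and the associated polytope has no compact extended formulation~\cite{FK22}. By~\cite{Kav24}, one-to-one instances are easy for our problem, so hardness here has to come from the capacities. For hospitals/residents instances with complete lists, Kavitha and Makino~\cite{KM-complete} find a min-cost popular matching in polynomial time. As reported in~\cite{KM-perfect}, they also observed that the reduction to stable matchings used in~\cite{Kav24} can miss popular maximum matchings of a hospitals/residents instance. Theorem~\ref{thm:hard} shows that no other efficient method can handle all such instances, unless $\mathrm{P}=\mathrm{NP}$.

Filling all vacant seats with dummies is a convention used in~\cite{NNRS22}. The idea of strengthening popularity by allowing more ways to pair up partners appears in the {\em super popularity} of Cs\'aji, Kir\'aly, and Yokoi~\cite{CKY24}. Seat-popularity is a variant of this kind.

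\subsection{Techniques}
\label{sec:techniques}
Section~\ref{sec:char} describes popular maximum matchings by alternating trails. The tools there are adapted from earlier work: characterizations by alternating paths and cycles~\cite{KMK20,KM-perfect}, levels as certificates of popularity~\cite{Kav14,Kav24}, and invariance of degrees~\cite{BK19,NNRS22}. The point that matters for us is that a trail ending in a vacant seat obeys a weaker constraint when it starts and ends at the same vertex.

In Section~\ref{sec:algo} we fix the degrees and add three vertices per side, so that these open trails become closed ones. Theorem~\ref{thm:KM} then applies. The added vertices can see where a trail starts, but cannot compare its start with its end. This accounts for the loss of $\kappa$ votes.

Section~\ref{sec:hard} shows that this loss is unavoidable. With two deficient hospitals, each may need its own system of levels. We make one system enforce the clauses of a formula, and the other enforce consistency between literals and their occurrences. The weaker constraint on returning trails gives the one level of slack that keeps the two systems from interfering.

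\section{A characterization of popular maximum matchings}
\label{sec:char}
Fix a maximum matching $M$. An {\em alternating trail} is a walk whose edges are distinct and lie alternately inside and outside $M$. It may repeat vertices. Two consecutive edges $(v,u)\notin M$ and $(v,u')\in M$, in either order, form a {\em pass} through $v$ of weight $\vote_v(u,u')$. We need two kinds of trails.
\begin{itemize}
\item A {\em circuit} is a closed alternating trail, read cyclically. So its last and first edges also form a pass.
\item A {\em shift} from $u$ to $v$ is an alternating trail that starts at $u$ with an edge in $M$ and ends at a deficient vertex $v$ with an edge outside $M$. Its last and first edges do not form a pass. It is {\em proper} if $u\ne v$ and {\em returning} if $u=v$.
\end{itemize}
The weight $\wt(T)$ of a trail $T$ is the total weight of its passes. A shift has even length, so its ends are on the same side and its weight is odd. A returning shift can also be read as a circuit, which has one more pass. The two weights then differ by exactly~1.

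An alternating trail is {\em augmenting} if it joins two deficient vertices and both its end edges are outside $M$. Its ends are on opposite sides, so flipping it gives a larger matching. A matching is maximum if and only if it has no augmenting trail.

\begin{lemma}
\label{lem:decompose}
For any maximum matching $N$, the set $M\oplus N$ can be partitioned into circuits and proper shifts of total weight $-\Delta(M,N)$. These shifts start only at vertices $u$ with $d_N(u)<d_M(u)$, and exactly $\max(d_N(v)-d_M(v),0)$ of them end at any vertex $v$.
\end{lemma}
\begin{proof}
At each vertex $v$, take a bijection that attains $\vote_v(M,N)$. It pairs edges of $M\setminus N$ at $v$ with edges of $N\setminus M$ at $v$; we regard edges compared with dummies as unpaired. Following these pairs partitions $M\oplus N$ into circuits and open alternating trails.

If an edge of $N$ is unpaired at $v$, then $d_M(v)<d_N(v)$, so $v$ is deficient in $M$. If an edge of $M$ is unpaired at $u$, then $d_N(u)<d_M(u)$, so $u$ is deficient in $N$. Neither matching has an augmenting trail. Hence every open trail has one end of each type, and it is a proper shift. The two comparisons with dummies at its ends cancel. All other comparisons are passes, so the total weight is $-\Delta(M,N)$. Finally, the shifts ending at $v$ correspond to the unpaired edges of $N$ at $v$. \qed
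\end{proof}

\begin{lemma}
\label{lem:flip}
Let $\mathcal{T}$ be a family of edge-disjoint circuits and shifts. Suppose no vertex is both a start and an end of shifts in $\mathcal{T}$, and at most $\capac(v)-d_M(v)$ of the shifts end at each vertex $v$. Then flipping all trails in $\mathcal{T}$ gives a maximum matching $N$ with $-\Delta(M,N)\ge\sum_{T\in\mathcal{T}}\wt(T)$.
\end{lemma}
\begin{proof}
Flipping a circuit preserves all degrees, and flipping a shift moves one unit of degree from its start to its end. So $N$ is a matching and $|N|=|M|$. At any vertex, the edges of $\mathcal{T}$ that are not paired by passes are either all in $M$ or all outside $M$. Comparing these with dummies gives one of the bijections allowed in $\vote_v(M,N)$. The comparisons with dummies cancel over each shift, so these bijections give $M$ a total vote of $-\sum_T\wt(T)$. The minimizing bijections give it no more. \qed
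\end{proof}

Lemma~\ref{lem:flip} applies to any single circuit or proper shift. Together with Lemma~\ref{lem:decompose}, it gives the following characterization.

\begin{theorem}
\label{thm:char}
A maximum matching is a popular maximum matching if and only if no circuit and no proper shift has positive weight.
\end{theorem}

\begin{corollary}
\label{cor:degrees}
If $M$ and $N$ are popular maximum matchings, then $M\oplus N$ can be partitioned into circuits of weight~0 with respect to $M$. In particular, $d_M=d_N$.
\end{corollary}
\begin{proof}
Inverting a bijection negates its total vote, so $\Delta(M,N)+\Delta(N,M)\le0$. Both terms are nonnegative, hence $\Delta(M,N)=0$. By Theorem~\ref{thm:char}, every trail in the partition of Lemma~\ref{lem:decompose} has weight~0. Shifts have odd weight, so none occurs. \qed
\end{proof}

\paragraph{\bf Levels.}
Call $\lambda:M\to\mathbb{Z}$ a {\em level function} if, for all $(a,b)\in E\setminus M$ and all $(a,b'),(a',b)\in M$,
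\begin{equation}
\label{eq:level}
\vote_a(b,b')+\vote_b(a,a')\ \le\ 2\bigl(\lambda(a',b)-\lambda(a,b')\bigr).
\end{equation}
The left side is the weight of the two passes at the ends of $(a,b)$ in a trail $b',a,b,a'$. When we add up~\eqref{eq:level} along a trail, the right sides telescope. This proves the next lemma.

\begin{lemma}
\label{lem:level}
Let $\lambda$ be a level function for $M$. Then every circuit has weight at most~0. A shift between jobs whose first edge is $e$ and whose last three vertices are $b',a,b$ has weight at most $2(\lambda(a,b')-\lambda(e))+\vote_a(b,b')$.
\end{lemma}

We need one popular maximum matching to start from. The following is the standard construction (see~\cite{Kav14,NNRS22,KM-perfect}). We include the proof because we also need the conclusion for returning shifts.

\begin{lemma}
\label{lem:start}
We can find in polynomial time a maximum matching $M_0$ for which no circuit and no shift, proper or returning, has positive weight.
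\end{lemma}
\begin{proof}
Let $K=|E|$ and replace each edge $e$ by copies $e_0,\ldots,e_K$. Agents prefer copies of lower index and jobs prefer copies of higher index. Copies of the same index are ranked as in $G$. Allow each vertex $v$ at most $\capac(v)$ copies in total and at most one copy of each edge. These are matroid constraints, so Fleiner's algorithm~\cite{Fle03} finds a stable solution in polynomial time. This is a matching $M_0$ with a chosen index $\lambda(e)$ for each $e\in M_0$, and it has the following property. For each $e\notin M_0$ and each index $c$, some endpoint of $e$ is full and prefers all its chosen copies to $e_c$.

Let $(a,b)\notin M_0$ and $(a,b'),(a',b)\in M_0$. Put $i=1$ if $a$ prefers $b$ to $b'$, and $i=0$ otherwise. Put $j=1$ if $b$ prefers $a'$ to $a$, and $j=0$ otherwise. Then $a$ prefers $(a,b)_c$ to its copy of $(a,b')$ exactly when $c<\lambda(a,b')+i$. Also, $b$ prefers $(a,b)_c$ to its copy of $(a',b)$ exactly when $c\ge\lambda(a',b)+j$. No $c\in\{0,\ldots,K\}$ satisfies both conditions, so $\lambda(a,b')+i\le\lambda(a',b)+j$. This is~\eqref{eq:level}, whose left side is $2(i-j)$.

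Now let $(a,b)\notin M_0$ with $b$ deficient. Taking $c=0$ shows that $a$ is full, all edges of $M_0$ at $a$ have level~0, and $a$ prefers all its partners to $b$. Symmetrically, if $a$ is deficient, then $b$ is full and all edges of $M_0$ at $b$ have level~$K$.

So an augmenting trail, read from its agent end, would contain an edge of $M_0$. Its first such edge would have level $K$ and its last would have level~0. By~\eqref{eq:level}, the level drops by at most~1 from one such edge to the next. The trail would thus have more than $|E|$ edges, which is impossible. Hence $M_0$ is maximum.

By Lemma~\ref{lem:level}, circuits have weight at most~0 and shifts between jobs have weight at most $-1$. For shifts between agents, exchange the two sides and replace $\lambda$ by $K-\lambda$. \qed
\end{proof}

\section{A popular perfect matching problem}
\label{sec:algo}
Let $d=d_{M_0}$ and let $U$ be the set of vertices that are deficient in $M_0$. By Theorem~\ref{thm:char} and Corollary~\ref{cor:degrees}, every popular maximum matching has degree function $d$. For $L\subseteq U$, let $\mathcal{M}_L$ be the set of matchings $M$ with $d_M=d$ such that
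\begin{itemize}
\item every circuit has weight at most $0$;
\item every shift that starts outside $L$ has weight at most $-1$;
\item every shift that starts in $L$ has weight at most $1$.
\end{itemize}
All these matchings are maximum, and $M_0\in\mathcal{M}_L$. We first show how to optimize over $\mathcal{M}_L$. Then we take $L=U$ for Theorem~\ref{thm:algo} and $L=\emptyset$ for Theorem~\ref{thm:seat}.

\subsection{An instance without vacancies}
We build an instance $H_L$ from $G$. Each $v\in U$ gets capacity $d(v)+1$, and every other vertex keeps its capacity $d(v)$. If $U\cap B\neq\emptyset$, we add a {\em job gadget}. It consists of an agent $z$ of capacity $|U\cap B|$, an agent $z'$ of capacity~1, and a job $w$ of capacity~1. Their preferences are
\[ z\colon\ w\succ[U\cap B], \qquad\quad w\colon\ z'\succ z, \qquad\quad z'\colon\ [B\setminus L]\succ w\succ[B\cap L]. \]
Here and later, $[X]$ lists the set $X$ in an arbitrary order. Every job in $U\cap B$ appends $z$ to its list, and then every job in $B$ appends $z'$. The {\em reserved} edges of the gadget are $(z',w)$ and $(z,b)$ for $b\in U\cap B$.

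If $U\cap A\ne\emptyset$, we add an {\em agent gadget}, defined in the same way with the two sides exchanged. Let $F$ be the set of all reserved edges. These edges fill the new vertices and one seat of each vertex in $U$. So the perfect matchings of $H_L$ that contain $F$ are exactly the sets $M\cup F$, where $M$ is a matching of $G$ with $d_M=d$.

\begin{lemma}
\label{lem:reduction}
Let $M$ be a matching of $G$ with $d_M=d$. Then $M\cup F$ is a popular perfect matching in $H_L$ if and only if $M\in\mathcal{M}_L$.
\end{lemma}
\begin{proof}
A perfect matching has no shifts. By Theorem~\ref{thm:char}, it suffices to examine the circuits of $M\cup F$ in $H_L$. Those that avoid the gadgets are the circuits of $M$ in $G$, with the same weights.

Traverse a circuit $C$ so that its unmatched edges go from agents to jobs. The only unmatched edge at $z$ or $w$ is $(z,w)$, and the only matched edge at $w$ or $z'$ is $(z',w)$. So $C$ visits the job gadget at most once, and it does so along $b',z,w,z',b$ for some $b'\in U\cap B$ and $b\in B$. Similarly, $C$ visits the agent gadget at most once, and it leaves that gadget at some $a'\in U\cap A$. If $C$ visited both gadgets, then its part from $a'$ to $b'$ would be an augmenting trail for $M$ in $G$. This is impossible since $M$ is maximum.

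By symmetry, suppose $C$ visits only the job gadget. Let $\varepsilon(b)=-1$ if $b\in L$ and $\varepsilon(b)=1$ otherwise. The passes through $z,w,z'$ have weights $1,-1,\varepsilon(b)$. If $C$ has no edge of $G$, then $b=b'$ and the remaining pass has weight $\vote_b(z',z)=-1$. Thus $\wt(C)\le0$.

Otherwise the rest of $C$ is a shift $P$ from $b$ to $b'$ in $G$. Conversely, every shift between jobs extends to such a circuit. Jobs rank $z$ and $z'$ below their original neighbors. So the pass through $b'$ that uses $(z,b')$ has weight $1$, and the pass through $b$ that uses $(z',b)$ has weight $-1$. Hence $\wt(C)=\wt(P)+\varepsilon(b)$. The condition $\wt(C)\le0$ is therefore exactly the condition on $P$ in the definition of $\mathcal{M}_L$. \qed
\end{proof}

\begin{corollary}
\label{cor:opt}
For any $L\subseteq U$, a min-cost member of $\mathcal{M}_L$ can be found in polynomial time.
\end{corollary}
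\begin{proof}
Give every reserved edge the cost $-1-\sum_{e\in E}|\cost(e)|$ and every other new edge the cost~0. By Lemma~\ref{lem:reduction}, $M_0\cup F$ is a popular perfect matching in $H_L$. It is cheaper than any matching that misses a reserved edge. So Theorem~\ref{thm:KM}, applied to $H_L$, returns a set $M\cup F$. By Lemma~\ref{lem:reduction}, $M$ is a min-cost member of $\mathcal{M}_L$. \qed
\end{proof}

\subsection{The two voting rules}

\begin{proof}[of Theorem~\ref{thm:algo}]
Consider any popular maximum matching. Its circuits have weight at most~0 and its proper shifts have weight at most $-1$. A returning shift starts in $U$, and it has weight at most~1 because it can be read as a circuit. So $\mathcal{M}_U$ contains every popular maximum matching. Let $M$ be a min-cost member of $\mathcal{M}_U$. Then $\cost(M)\le\opt(G)$.

Let $N$ be any maximum matching and take the partition of Lemma~\ref{lem:decompose}. Only the shifts that start in $U$ can have positive weight, and each has weight at most~1. Suppose one of them starts at a job $u\in U$. Then $d_N(u)<d_M(u)$, so no shift of the partition ends at $u$. The number of shifts between jobs is therefore at most
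\[ \sum_{b\in B\setminus\{u\}}\bigl(\capac(b)-d(b)\bigr)\ \le\ \delta_B-1. \]
Thus, in every case, the shifts between jobs have total weight at most $\max(\delta_B-1,0)$. The same argument applies to agents, so $-\Delta(M,N)\le\kappa$.

A proper shift that starts in $U$ needs a deficient vertex of positive degree and a second deficient vertex on the same side. If both sides are tame, there is no such shift. Then $M$ is a popular maximum matching, and its cost is $\opt(G)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:seat}]
We claim that a maximum matching $M$ is seat-popular if and only if no circuit and no shift has positive weight.

Suppose the weight condition holds, and let $N$ be a maximum matching. Repeat the proof of Lemma~\ref{lem:decompose} with the bijections that attain $\Delta^\circ(M,N)$. If an edge of $N$ is compared with a dummy at $v$, then $v$ is still deficient in $M$, and likewise with $M$ and $N$ exchanged. So we obtain circuits and shifts, now possibly returning, of total weight $-\Delta^\circ(M,N)$. Hence $\Delta^\circ(M,N)\ge0$.

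Conversely, let $M$ be seat-popular. Any bijection allowed for $\Delta$ extends to one allowed for $\Delta^\circ$ by pairing up the extra dummies. So $\Delta\ge\Delta^\circ$, and $M$ is a popular maximum matching. It remains to consider a returning shift $P$ at a vertex $v$. This vertex is deficient in both $M$ and $M\oplus P$. So the first and last edges of $P$ can each be compared with a dummy at $v$, with all other edges of $P$ paired by its passes. This gives $\wt(P)\le-\Delta^\circ(M,M\oplus P)\le0$, which proves the claim.

Since seat-popular maximum matchings are popular maximum matchings, they have degree function $d$. By the claim, they are exactly the members of $\mathcal{M}_\emptyset$. This set contains $M_0$, and Corollary~\ref{cor:opt} finds a min-cost member. \qed
\end{proof}

\section{A reduction from satisfiability}
\label{sec:hard}
Let $\phi$ be a CNF formula with nonempty clauses. Order the literals within each clause. An {\em occurrence} is a position in a clause, so each occurrence holds one literal. We encode $\phi$ in a module that is attached to two hospitals. One module will give Theorem~\ref{thm:hard}, and several modules together will give Theorem~\ref{thm:tight}.

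\subsection{A module for the formula}
The module $\Gamma(h,t)$ is attached to two distinct hospitals $h$ and $t$, called {\em terminals}. All its own vertices have capacity~1. It contains residents $s,r,r'$ and hospitals $g,g'$. It also contains a {\em switch} for each literal and for each occurrence. A switch $\sigma$ has residents $x_\sigma,y_\sigma$ and hospitals $p_\sigma,q_\sigma$.

For an occurrence $c$, let $\nxt(c)=p_{c'}$ if $c'$ follows $c$ in its clause, and let $\nxt(c)=g'$ if $c$ is last in its clause. The preference lists are below. Here $u$ is a variable, $c$ is an occurrence of the literal $\ell$, and $c^-$ is the occurrence preceding $c$ in its clause.
\[
\begin{array}{ll@{\qquad}ll}
s\colon & g\succ[p_u: u\text{ a variable}]\succ[p_c: c\text{ first}]\succ h & g\colon & s\succ r\\[2pt]
r\colon & g\succ h & & \\[2pt]
r'\colon & g'\succ t & g'\colon & r'\succ[x_c: c\text{ last}]\\[2pt]
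x_u\colon & p_u\succ[p_c: c\text{ holds }u]\succ q_u\succ p_{\bar u} & p_u\colon & y_u\succ s\succ x_u\\[2pt]
x_{\bar u}\colon & p_{\bar u}\succ[p_c: c\text{ holds }\bar u]\succ q_{\bar u}\succ t & p_{\bar u}\colon & y_{\bar u}\succ x_u\succ x_{\bar u}\\[2pt]
x_c\colon & p_c\succ\nxt(c)\succ q_c\succ h & p_c\colon & s\succ y_c\succ x_\ell\succ x_c\quad(c\text{ first})\\[2pt]
 & & p_c\colon & y_c\succ x_\ell\succ x_c\succ x_{c^-}\quad(\text{otherwise})\\[2pt]
y_\sigma\colon & q_\sigma\succ p_\sigma & q_\sigma\colon & x_\sigma\succ y_\sigma
\end{array}
\]

A {\em network} is an instance that consists of some terminals and some modules, where the modules are disjoint apart from their terminals. If a terminal plays the role of $h$ in $k$ modules, then its capacity is $k+1$. It ranks the residents $s$ of those modules first, their residents $r$ next, and its remaining neighbors last. Within these groups the order is arbitrary.

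\paragraph{\bf Configurations.}
A switch $\sigma$ is {\em off} in a matching that contains $(x_\sigma,p_\sigma)$ and $(y_\sigma,q_\sigma)$; we then write $\xi_\sigma=0$. It is {\em on} in a matching that contains $(x_\sigma,q_\sigma)$ and $(y_\sigma,p_\sigma)$; we then write $\xi_\sigma=1$. A {\em configuration} is a matching of a network in which every module has the edges $(s,h),(r,g),(r',g')$ and every switch is on or off.

A configuration matches all residents, so it is a maximum matching. Its deficient vertices are the terminals, each with one vacancy. In particular, all its shifts are between hospitals.

Let $M$ be a configuration. For an edge $(a,b)\notin M$ where $b$ is not a terminal, put
\[ \omega(a,b)=\tfrac12\bigl(\vote_a(b,M(a))+\vote_b(a,M(b))\bigr). \]
Here we identify a one-element set with its element. The two unmatched edges inside a switch have $\omega=0$, whether the switch is on or off. The other values are read off the lists (see also Fig.~\ref{fig:module}):
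\begin{equation}
\label{eq:omega}
\begin{array}{l@{\qquad}l@{\qquad}l}
\omega(s,g)=1, & \omega(s,p_u)=1-\xi_u, & \omega(x_u,p_{\bar u})=-\xi_{\bar u},\\[3pt]
\omega(s,p_c)=1\ \ (c\text{ first}), & \omega(x_c,\nxt(c))=\xi_c-1, & \omega(x_\ell,p_c)=\xi_\ell-\xi_c.
\end{array}
\end{equation}
The unmatched edges at terminals are $(r,h)$, $(x_c,h)$, $(x_{\bar u},t)$, and $(r',t)$. On each of them, the resident prefers its partner to the terminal, and the terminal prefers all its partners to the resident. So a shift with no terminal in its interior has weight $2\sum\omega-1$, where the sum is over its unmatched edges other than the last.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  sw/.style={draw,rectangle,minimum size=18pt},
  rs/.style={draw,circle,inner sep=1pt,minimum size=18pt},
  tm/.style={draw,double,circle,inner sep=1pt,minimum size=18pt},
  lb/.style={font=\scriptsize}]
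\node[rs] (s) at (0,0) {$s$};
\node[sw] (u) at (2.5,1) {$u$};
\node[sw] (ub) at (5,1) {$\bar u$};
\node[sw] (c1) at (2.5,-1) {$c_1$};
\node[sw] (c2) at (5,-1) {$c_2$};
\node[sw] (c3) at (7.5,-1) {$c_3$};
\node[rs] (rp) at (10,-1) {$r'$};
\node[rs] (r) at (0,-2.5) {$r$};
\node[tm] (t) at (10,1) {$t$};
\node[tm] (h) at (5,-2.5) {$h$};
\draw[->] (s) -- node[lb,above,sloped] {$1-\xi_u$} (u);
\draw[->] (u) -- node[lb,above] {$-\xi_{\bar u}$} (ub);
\draw[->] (s) -- node[lb,above] {$1$} (c1);
\draw[->] (s) -- node[lb,left] {$1$} (r);
\draw[->] (c1) -- node[lb,above] {$\xi_{c_1}-1$} (c2);
\draw[->] (c2) -- node[lb,above] {$\xi_{c_2}-1$} (c3);
\draw[->] (c3) -- node[lb,above] {$\xi_{c_3}-1$} (rp);
\draw[->] (ub) -- node[lb,right] {$\xi_{\bar u}-\xi_{c_2}$} (c2);
\draw[->,dashed] (ub) -- (t);
\draw[->,dashed] (rp) -- (t);
\draw[->,dashed] (r) -- (h);
\draw[->,dashed] (c1) -- (h);
\draw[->,dashed] (c2) -- (h);
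\draw[->,dashed] (c3) -- (h);
\end{tikzpicture}
\caption{Part of a module, showing one variable and one clause in which $c_2$ holds $\bar u$. Squares are switches. A solid arrow means that a resident at its tail can displace a resident at its head; its label is $\omega$. Dashed arrows lead to terminals. The resident $s$ is matched to $h$.}
\label{fig:module}
\end{figure}

We consider three conditions on a module:
\begin{enumerate}
\item[(i)] $\xi_u+\xi_{\bar u}\ge1$ for every variable $u$;
\item[(ii)] every clause has an occurrence $c$ with $\xi_c=0$;
\item[(iii)] $\xi_\ell\le\xi_c$ whenever the occurrence $c$ holds the literal $\ell$.
\end{enumerate}

\begin{lemma}
\label{lem:sound}
Consider any module in a configuration.
\begin{enumerate}
\item If (i) or (ii) fails, the module contains a shift of weight~1 from $h$ to $t$.
\item If (iii) fails, the module contains a shift of weight~1 from a non-terminal hospital to $h$.
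\item If all three conditions hold, then setting each $u$ true exactly when $\xi_u=0$ satisfies $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\xi_u=\xi_{\bar u}=0$, take the shift $h,s,p_u,x_u,p_{\bar u},x_{\bar u},t$. If all occurrences $c_1,\ldots,c_k$ of a clause are on, take
\[ h,\ s,\ \ p_{c_1},y_{c_1},q_{c_1},x_{c_1},\ \ldots,\ p_{c_k},y_{c_k},q_{c_k},x_{c_k},\ \ g',\ r',\ t. \]
If $c$ holds $\ell$ with $\xi_\ell=1$ and $\xi_c=0$, take $q_\ell,x_\ell,p_c,x_c,h$. In each case~\eqref{eq:omega} gives $\sum\omega=1$, so the shift has weight~1.

If all three conditions hold, then by (ii) and (iii) every clause has a literal $\ell$ with $\xi_\ell=0$. If $\ell=u$, then $u$ is true. If $\ell=\bar u$, then $\xi_u=1$ by (i), so $u$ is false. \qed
\end{proof}

\begin{lemma}
\label{lem:complete}
Take any network and any assignment that satisfies $\phi$. There is a configuration that is a popular maximum matching and in which, in every module, the switch of a literal is on exactly when that literal is false.
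\end{lemma}
\begin{proof}
Set the literal switches as stated. In each clause choose one occurrence of a true literal. Turn the chosen occurrences off and all other occurrences on, and call the resulting configuration $M$. Note that (iii) holds and $\xi_u+\xi_{\bar u}=1$ for all $u$.

Fix a terminal $b^*$. We define a level function that handles the shifts ending at $b^*$. We write $\lambda(a)$ for the level of the edge of $M$ at resident $a$. The two residents of a switch $\sigma$ get the same level $\lambda_\sigma$. A module uses the first row below if its terminal $h$ is $b^*$, and the second row otherwise.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{c|ccccccc}
 & $s$ & $r$ & $r'$ & $u$ & $\bar u$ & $c$, chosen or earlier in its clause & $c$, later in its clause\\ \hline
$h=b^*$ & $-1$ & $0$ & $0$ & $0$ & $0$ & $0$ & $0$\\
$h\ne b^*$ & $0$ & $1$ & $0$ & $1-\xi_u$ & $0$ & $1$ & $0$
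\end{tabular}
\end{center}

For an unmatched edge $(a,b)$ where $b$ is not a terminal, inequality~\eqref{eq:level} says
\[ \lambda(a)+\omega(a,b)\le\lambda(M(b)). \]
This holds inside switches. It holds in the first row, since the edges in~\eqref{eq:omega} have $\omega\le1$ if they are at $s$ and $\omega\le0$ otherwise. For the second row we check the edges in turn.
\begin{itemize}
\item The edges at $s$ satisfy it with equality.
\item For $(x_u,p_{\bar u})$, the left side is $1-\xi_u-\xi_{\bar u}=0=\lambda_{\bar u}$.
\item For $(x_c,\nxt(c))$, the left side is $\lambda_c+\xi_c-1$. This is $1$ if $c$ is earlier than the chosen occurrence and $0$ otherwise. In both cases it equals the level of the partner of $\nxt(c)$.
\item For $(x_\ell,p_c)$, it follows from $\lambda_\ell+\xi_\ell\le1\le\lambda_c+\xi_c$.
\end{itemize}

For an unmatched edge $(a,b)$ where $b$ is a terminal, the left side of~\eqref{eq:level} is $-2$. So we need $\lambda(a)-1\le\lambda(a')$ for every $a'\in M(b)$. If $b\ne b^*$, this holds because $\lambda(a')=0$ and all levels are at most~1. If $b=b^*$, then $\lambda(a')=-1$, and we claim that $\lambda(a)=0$. Indeed, if $b^*$ is the terminal $h$ of the module of $a$, then the first row applies and $a\ne s$. If $b^*$ is its terminal $t$, then $a$ is $r'$ or some $x_{\bar u}$, and these have level~0 in both rows.

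Thus $\lambda$ is a level function, and no circuit has positive weight. Consider a proper shift that ends at $b^*$. Its first resident is not matched to $b^*$ and so has level at least~0. Its last resident has level~0, as just shown, and prefers its partner to $b^*$. By Lemma~\ref{lem:level}, the shift has weight at most $-1$. Every shift ends at a terminal and $b^*$ was arbitrary, so Theorem~\ref{thm:char} completes the proof. \qed
\end{proof}

\subsection{An instance with two vacancies}
Let $G_\phi$ be the network with two terminals $h,t$ and the single module $\Gamma(h,t)$. Then $\capac(h)=2$, all other capacities are~1, and $(\delta_A,\delta_B)=(0,2)$.

\begin{lemma}
\label{lem:edge}
Every popular maximum matching of $G_\phi$ either contains $(s,g)$ or is a configuration.
\end{lemma}
\begin{proof}
Let $S$ be the maximum matching that contains $(s,g),(r,h),(r',g')$ and has all switches on. We check that the zero function is a level function for $S$. The residents $s$ and $r'$ have their first choices, and so does the hospital $g$. Hence~\eqref{eq:level} holds on their edges. On an edge $(x_c,h)$, the left side of~\eqref{eq:level} is $-2$. All remaining unmatched edges whose hospital is not $t$ have the same value of $\omega$ as in the configuration with all switches on, and this is at most~0 by~\eqref{eq:omega}. The hospital $t$ has no partner, so it imposes no inequality.

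Every resident that is adjacent but not matched to a terminal prefers its partner in $S$ to that terminal. So Lemma~\ref{lem:level} and Theorem~\ref{thm:char} show that $S$ is a popular maximum matching.

Let $M$ be any popular maximum matching. By Corollary~\ref{cor:degrees}, $d_M=d_S$ and $S\oplus M$ splits into circuits of weight~0 with respect to $S$. Each unmatched edge of such a circuit contributes at most~0 to its weight, and an edge $(x_c,h)$ would contribute $-2$. So $M$ has no edge $(x_c,h)$. Since $d_M(g)=d_M(h)=1$, the matching $M$ assigns $s$ and $r$ to $g$ and $h$ in one of the two possible ways.

List the switches of the positive literals first, then those of the negative literals, and then those of the occurrences, each clause in its own order. Apart from $x_\sigma$ and $y_\sigma$, every neighbor of $p_\sigma$ or $q_\sigma$ is $s$ or belongs to an earlier switch. Both hospitals are full in $M$. By induction along the list, they are matched to $x_\sigma$ and $y_\sigma$, so every switch is on or off. Finally, $g'$ is full and must be matched to $r'$. Hence $M$ is a configuration unless it contains $(s,g)$. \qed
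\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
If $\phi$ is satisfiable, then by Lemma~\ref{lem:complete} some popular maximum matching of $G_\phi$ contains $(s,h)$. Conversely, a popular maximum matching that contains $(s,h)$ is a configuration by Lemma~\ref{lem:edge}. It has no proper shift of positive weight, so $\phi$ is satisfiable by Lemma~\ref{lem:sound}.

Now give $(s,g)$ cost~1 and all other edges cost~0. By Lemma~\ref{lem:edge}, a popular maximum matching has cost~0 exactly when it contains $(s,h)$. So $\opt(G_\phi)=0$ if and only if $\phi$ is satisfiable. \qed
\end{proof}

The reduction also gives a lower bound that needs no complexity assumption. The {\em extension complexity} of a polytope is the least number of facets of a polytope that projects linearly onto it. G\"o\"os, Jain, and Watson~\cite{GJW18} constructed bounded-degree graphs on $n$ vertices whose independent set polytopes have extension complexity $2^{\Omega(n/\log n)}$. Faenza and Kavitha~\cite{FK22} used this result for the popular matching polytope, and we use it in the same way.

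\begin{corollary}
\label{cor:xc}
There is a family of instances as in Theorem~\ref{thm:hard}, with $m$ edges, for which the convex hull of the popular maximum matchings has extension complexity $2^{\Omega(m/\log m)}$.
\end{corollary}
\begin{proof}
Take a graph $Q$ from~\cite{GJW18}, and let $\phi$ have the clause $u\vee u'$ for each edge $uu'$ of $Q$. Then $G_\phi$ has $m=\Theta(n)$ edges. The sets of false variables in the satisfying assignments are the independent sets of $Q$. Consider the face of our polytope on which the coordinate of $(s,h)$ is~1, and project it onto the coordinates of the edges $(x_u,q_u)$. By Lemmas~\ref{lem:sound}, \ref{lem:complete}, and~\ref{lem:edge}, the image is the independent set polytope of $Q$. Taking faces and projections does not increase extension complexity. \qed
\end{proof}

\subsection{An instance with any number of vacancies}
For $\delta\ge2$, let $G^\delta_\phi$ be the network with terminals $h_1,\ldots,h_\delta$ and one module $\Gamma(h_i,h_j)$ for every ordered pair $i\ne j$. It has $\delta$ vacancies at hospitals and none at residents. Give cost~0 to the edges that appear in some configuration, and cost~1 to all other edges. The maximum matchings of cost~0 are then exactly the configurations.

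\begin{lemma}
\label{lem:gap}
If $\phi$ is satisfiable, then $\opt(G^\delta_\phi)=0$. Otherwise every maximum matching of cost~0 has margin at least $\delta-1$.
\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{lem:complete}. Suppose $\phi$ is unsatisfiable and let $M$ be a configuration. By Lemma~\ref{lem:sound}, each module $\Gamma(h_i,h_j)$ contains a shift of weight~1 that goes either from $h_i$ to $h_j$ or from a non-terminal hospital to $h_i$. There are two cases.
\begin{itemize}
\item For some $i$, all $\delta-1$ modules $\Gamma(h_i,h_j)$ contain a shift of the first kind. We take one from each. They all start at $h_i$, and they end at distinct terminals other than $h_i$.
\item For every $i$, some module $\Gamma(h_i,h_j)$ contains a shift of the second kind. We take one for each $i$. These $\delta$ shifts start at non-terminals and end at distinct terminals.
\end{itemize}
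In both cases the shifts lie in different modules, so they are edge-disjoint. Lemma~\ref{lem:flip} gives $\mar(M)\ge\delta-1$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:tight}]
Let $G^0_\phi$ be the empty instance, and let $G^1_\phi$ consist of one isolated hospital of capacity~1. Let $G$ be the disjoint union of $G^{\delta_B}_\phi$ and a copy of $G^{\delta_A}_\phi$ with its two sides exchanged. Then $G$ has the prescribed numbers of vacancies. Both costs and margins add over a disjoint union.

Suppose we can find a maximum matching $M$ with $\cost(M)\le\rho\cdot\opt(G)$ and $\mar(M)\le\kappa-1$. If $\phi$ is satisfiable, then $\opt(G)=0$ by Lemma~\ref{lem:gap}, so $\cost(M)=0$. If $\phi$ is unsatisfiable, then every maximum matching of cost~0 has margin at least $\kappa$, so $\cost(M)>0$. Thus the cost of $M$ decides whether $\phi$ is satisfiable. \qed
\end{proof}

\section{Conclusions and open problems}
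\label{sec:open}
The min-cost popular maximum matching problem is solvable in polynomial time with at most one vacancy on each side, and it is NP-hard with two vacancies on one side. For every number of vacancies, $\kappa$ is the least margin that can be guaranteed efficiently at cost at most $\opt(G)$, unless $\mathrm{P}=\mathrm{NP}$. The difficulty disappears when vacant seats vote separately.

Our hard instances have incomplete preference lists, and we leave open the complexity of the problem for many-to-many instances with complete lists. It would also be interesting to know if Theorems~\ref{thm:algo} and~\ref{thm:seat} have analogues under the matroid constraints of~\cite{CKY24,CKTY24}.

\end{document}
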